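\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the band localization]
{A short proof of the band localization for Schr\"odinger operators
on discrete periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectral bands of a Schr\"odinger operator on a discrete
periodic graph. Korotyaev and Saburova enclosed each band between
Dirichlet and Neumann eigenvalues of a finite subgraph. We give a short
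proof of their theorem. It counts the signs of one quadratic form on three
nested spaces and never uses the entries of the Floquet matrix.
\end{abstract}

\maketitle

\section{Introduction and main result}

Discrete Schr\"odinger operators on periodic graphs are the standard
tight-binding models of crystals. Their spectrum is a finite union of bands,
and one would like to locate these bands by solving a few eigenvalue problems
that do not involve the quasimomentum. The following works are the closest
to this note.

(1) Lled\'o and Post \cite{LP08} bracketed the bands of Laplacians on metric
graphs and deduced a bracketing for normalized discrete Laplacians.

(2) Korotyaev and Saburova \cite{KS15} treated the combinatorial Laplacian
with a periodic potential and obtained Theorem \ref{T1} below. They express
the Floquet matrix through edge indices and compare its entries with those of
the Neumann and Dirichlet matrices. Four minimax estimates and Weyl's
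inequality then give the result. In \cite{KS14} they adapted this argument to
normalized Laplacians.

(3) Fabila-Carrasco, Lled\'o and Post view the fiber operators as magnetic
Laplacians on weighted graphs. They found a bracketing with a different lower
bound \cite{FLP18}, and interlacing inequalities for graph operations such as
the contraction of two vertices \cite{FLP22}.

\medskip

Here we reprove the theorem of \cite{KS15}. The observation behind the proof
is that, on a quasi-periodic function, every summand of the Neumann form is
translation invariant. Moving the summands into the unit cell therefore turns
the Neumann form into the Floquet form, with no computation. All endpoints in
the theorem then come from one lemma, whose proof takes two sentences.

\subsection{Periodic graphs and Schr\"odinger operators}
Let $\Gamma=(V,\cE)$ be a connected graph in $\R^d$, with loops and multiple
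edges allowed. We take its periods as a basis of $\R^d$, so that $\Z^d$ acts
on $\Gamma$ by translations. The set
$$
V_F=V\cap[0,1)^d,\qquad \nu=\#V_F,
$$
and all vertex degrees are assumed finite. Each edge, a loop included, gives
two oriented edges. We write $\cA$ for the set of oriented edges and $(v,u)$
for one that goes from $v$ to $u$. The degree $\vk_v$ is the number of
oriented edges starting at $v$, and $\vk_+=\max_v\vk_v$. For a real
$\Z^d$-periodic potential $Q$, the Schr\"odinger operator on $\ell^2(V)$ is
\begin{equation}\label{H}
H=\Delta+Q,\qquad (\Delta f)(v)=\sum_{(v,u)\in\cA}\big(f(v)-f(u)\big).
\end{equation}

\subsection{Spectral bands}
For $\vt\in\T^d=\R^d/(2\pi\Z)^d$, let $\cH_\vt$ be the $\nu$-dimensional space
of functions on $V$ such that
$$
f(v+m)=e^{i\langle m,\vt\rangle}f(v),\qquad v\in V,\quad m\in\Z^d,
$$
with the inner product of $\ell^2(V_F)$. The expression \eqref{H} defines a
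self-adjoint operator $H(\vt)$ on $\cH_\vt$. In the coordinates $f|_{V_F}$ it
is the Floquet matrix of \cite{KS15}. Its eigenvalues
$\la_1(\vt)\le\dots\le\la_\nu(\vt)$ define the \emph{spectral bands}
$$
\sigma_n(H)=\la_n(\T^d),\qquad n=1,\dots,\nu.
$$
By Floquet theory, their union is the spectrum of $H$.

\subsection{Localization of the bands}
Fix a set of edges $\cE_N\subset\cE$ such that
\begin{equation}\label{tile}
\text{for each $e\in\cE$ there is exactly one $m\in\Z^d$ with $e+m\in\cE_N$.}
\end{equation}
Let $V_N$ be the set of ends of these edges, and let $\cA_N$ consist of these
edges in both orientations. A vertex of the finite graph
$\Gamma_N=(V_N,\cE_N)$ is \emph{inner} if it has the same degree in $\Gamma_N$
as in $\Gamma$. The inner vertices form the set $V_D$. We put
$$
\nu_N=\#V_N,\qquad \nu_D=\#V_D,\qquad
\rho_v=\#\big((v+\Z^d)\cap V_N\big),\quad v\in V.
$$
The \emph{Neumann operator} acts on $x\in\ell^2(V_N)$ by
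\begin{equation}\label{HN}
(H_Nx)(v)=\sqrt{\rho_v}\sum_{(v,u)\in\cA_N}
\big(\sqrt{\rho_v}\,x(v)-\sqrt{\rho_u}\,x(u)\big)+Q(v)x(v).
\end{equation}
The \emph{Dirichlet operator} $H_D$ is its compression to the subspace
$\ell^2(V_D)$ of functions vanishing on $V_N\setminus V_D$. For $\phi=D,N$, let
$\la_1^\phi\le\dots\le\la_{\nu_\phi}^\phi$ be the eigenvalues of $H_\phi$.
Let $q_1^\bullet\le\dots\le q_\nu^\bullet$ be the values of $Q$ on $V_F$.
All these lists take multiplicities into account.

\begin{theorem}[Korotyaev and Saburova]\label{T1}
For $n=1,\dots,\nu$ we have $\sigma_n(H)\subset J_n\cap\wt J_n$, where
$$
J_n=\begin{cases}
[\la_n^N,\ \la_n^D], & n\le\nu_D,\\[2pt]
[\la_n^N,\ q_n^\bullet+2\vk_+], & n>\nu_D,
\end{cases}
$$
$$
\wt J_n=\begin{cases}
[q_n^\bullet,\ \la^N_{n+\nu_N-\nu}], & n\le\nu-\nu_D,\\[2pt]
[\la^D_{n+\nu_D-\nu},\ \la^N_{n+\nu_N-\nu}], & n>\nu-\nu_D.
\end{cases}
$$
\end{theorem}

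\noindent\textbf{Remark.}
1) This contains \cite[Theorem 1.1]{KS15}. There $\cE_N$ consists of the edges
inside $V_F$ and of one edge from each pair of equivalent bridges (edges with
exactly one end in $V_F$). Such a set satisfies \eqref{tile}, because the
translates of an edge that meet $V_F$ are either one edge inside $V_F$ or one
pair of bridges. We do not need $\Gamma_N$ to be connected or to contain $V_F$.
The convention in which all of $V_F$ is put into $V_N$ is treated at the end of
Subsection \ref{Sproof}.

2) Placing a quasi-periodic problem between a Dirichlet and a Neumann problem
is a classical idea, cf.\ \cite[Sections XIII.15--16]{RS78} and \cite{LP08}.
The three spaces in \eqref{chain} below also underlie \cite{KS15}. Counting
signs is classical as well, and it is used for another bracketing of Floquet
eigenvalues in \cite{BCCM}. Sharing $Q-\la$ among the copies of a vertex, as
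in \eqref{h}, parallels the splitting of a $\delta$-coupling on a metric graph
\cite{BKKM}.

3) What is new here is the economy of the argument. The edge indices, the
formula for the Floquet matrix and the comparison of matrix entries are
replaced by a translation of summands. Since only signs are counted, no norms
have to be compared. There are no separate minimax estimates for $J_n$ and
$\wt J_n$: the shifted indices arise from numbering the eigenvalues from the
top.

\medskip

The bounds on the total band length from \cite[Theorem 1.2 i)]{KS15} follow by
summation.

\begin{corollary}\label{C1}
Let $r=\nu-\nu_D$. Then
\begin{align}
\sum_{n=1}^\nu|\sigma_n(H)|&\le\sum_{n=\nu_D+1}^{\nu}(q_n^\bullet+2\vk_+)
+\sum_{n=\nu+1}^{\nu_N}\la_n^N-\Tr H_N+\Tr H_D,\label{len1}\\
\sum_{n=1}^\nu|\sigma_n(H)|&\le
\sum_{n=1}^{r}\big(\la^N_{\nu_N-r+n}-\la_n^N\big).\label{len2}
\end{align}
\end{corollary}

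\section{Proof of the main result}

\subsection{Counting eigenvalues}
Let $\la\in\R$, and let $A$ be a self-adjoint operator on a finite-dimensional
space. Denote by $n_-(A)$ and $n_+(A)$ the numbers of its eigenvalues that are
$\le\la$ and $\ge\la$, respectively. We use the following form of Sylvester's
law of inertia, also known as Glazman's lemma.

\begin{lemma}\label{L1}
The number $n_\pm(A)$ is the largest dimension of a subspace on which
$\pm\langle(A-\la)x,x\rangle\ge0$.
\end{lemma}

\begin{proof}
The inequality holds on the span of the eigenvectors counted by $n_\pm(A)$.
A subspace of greater dimension contains a nonzero vector orthogonal to this
span, and for that vector the inequality fails.
\end{proof}

\subsection{Proof of the band localization}\label{Sproof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\vt\in\T^d$ and $\la\in\R$.

\emph{Three spaces.} Every vertex lies on an edge, so by \eqref{tile} it has a
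translate in $V_N$. Hence we may identify $f\in\cH_\vt$ with its restriction to
$V_N$. Moreover,
\begin{equation}\label{rho}
\rho_v=1\qquad\text{for } v\in V_D.
\end{equation}
Indeed, if $v+m$ is an end of $e\in\cE_N$, then $e-m$ is an edge at the inner
vertex $v$, so it also lies in $\cE_N$, and $m=0$. By \eqref{rho}, each function
in $\ell^2(V_D)$ extends from $V_N$ to a function in $\cH_\vt$. Thus
\begin{equation}\label{chain}
\ell^2(V_D)\subset\cH_\vt\subset\ell^2(V_N).
\end{equation}

\emph{One form.} For $f\in\ell^2(V_N)$ put
\begin{equation}\label{h}
h(f)=\sum_{(v,u)\in\cA_N}\big(f(v)-f(u)\big)\overline{f(v)}
+\sum_{v\in V_N}\frac{Q(v)-\la}{\rho_v}\,|f(v)|^2 .
\end{equation}
By \eqref{HN}, this is the form of $H_N-\la$ after the invertible substitution
$x=f/\sqrt\rho$. On $\ell^2(V_D)$ it is therefore the form of $H_D-\la$.

If $f\in\cH_\vt$, then no summand in \eqref{h} changes when its edge or vertex
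is translated, since the phases cancel. Translate each summand so that
$v\in V_F$. By \eqref{tile}, every oriented edge starting in $V_F$ now occurs
once in the first sum. Every $v\in V_F$ occurs $\rho_v$ times in the second.
Hence $h(f)=\langle(H(\vt)-\la)f,f\rangle$. Lemma \ref{L1} and \eqref{chain}
give
\begin{equation}\label{count}
n_\pm(H_D)\le n_\pm(H(\vt))\le n_\pm(H_N).
\end{equation}

The first sum in \eqref{h} equals $\frac12\sum_{\cA_N}|f(v)-f(u)|^2$. For
$f\in\cH_\vt$ it thus lies between $0$ and
$2\sum_{\cA_N}|f(v)|^2=2\sum_{V_F}\vk_v|f(v)|^2$. So
$q\le H(\vt)\le q+2\vk_+$, where $q$ is multiplication by $Q$ on $\cH_\vt$,
and Lemma \ref{L1} gives
\begin{equation}\label{countq}
n_-(q+2\vk_+)\le n_-(H(\vt))\le n_-(q).
\end{equation}

\emph{The endpoints.} The $n$-th smallest eigenvalue of $A$ is the least $\la$
with $n_-(A)\ge n$. As $\la$ is arbitrary, \eqref{count} and \eqref{countq}
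say that
$$
\la_n^N\le\la_n(\vt)\le\la_n^D,\qquad
q_n^\bullet\le\la_n(\vt)\le q_n^\bullet+2\vk_+ .
$$
The $k$-th largest eigenvalue of $A$ is the greatest $\la$ with $n_+(A)\ge k$.
For $k=\nu-n+1$, \eqref{count} says that
$$
\la^D_{n+\nu_D-\nu}\le\la_n(\vt)\le\la^N_{n+\nu_N-\nu}.
$$
Here each Dirichlet bound is present when its index lies between $1$ and
$\nu_D$. These are all the endpoints of $J_n$ and $\wt J_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The right-hand side of \eqref{len1} is $\sum_n|J_n|$. By Theorem \ref{T1}, the
upper ends of the bands sum to at most
$\Tr H_D+\sum_{n=1}^r\la^N_{\nu_N-r+n}$, and the lower ends sum to at least
$\sum_{n=1}^r\la_n^N+\Tr H_D$. Subtraction gives \eqref{len2}.
\end{proof}

\noindent\textbf{Remark.}
In \cite{KS15} the set $V_N$ is described as the set of ends of $\cE_N$, but
the accompanying formula includes all of $V_F$. This can add isolated vertices
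to $\Gamma_N$. The proof above covers that convention without change whenever
\eqref{rho} holds, and \eqref{rho} is stated and used in \cite{KS15}. If an
added vertex destroys \eqref{rho}, the theorem itself can fail, as the example
below shows.

\subsection{Example}
Take the square lattice $\Z^2$ with origin $O$ and periods $a_1,a_2$. Put
$w=(\frac12,\frac12)$ and attach to each $m\in\Z^2$ the pendant vertex
$m+w-a_1$. Then $V_F=\{O,w\}$ and $\vk_+=5$. Let $\cE_N$ consist of the edges
from $O$ to $a_1$, $a_2$ and $w-a_1$, so that $V_D=\{w-a_1\}$. For $Q=0$,
$$
H_N=\begin{pmatrix}
9&-3&-3&-\sqrt3\\ -3&3&0&0\\ -3&0&3&0\\ -\sqrt3&0&0&1
\end{pmatrix},\qquad
\sigma(H_N)=\Big\{0,\ 3,\ \frac{13\pm\sqrt{97}}2\Big\},\qquad H_D=1.
$$
Theorem \ref{T1} gives $\sigma_1(H)\subset[0,1]$ and
$\sigma_2(H)\subset[\la_2^N,10]$ with $\la_2^N\approx1.58$, so it detects a gap.
For comparison, the eigenvalues of $H(\vt)$ are $1+s\pm\sqrt{1+s^2}$ with
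$s=2-\cos\vt_1-\cos\vt_2$, and the bands are $[0,5-\sqrt{17}\,]$ and
$[2,5+\sqrt{17}\,]$.

Now add $w$ to $V_N$ as an isolated vertex, and take $Q(O)=-1$, $Q(w)=0$. Then
$\rho_{w-a_1}=2$ and $\la_1^D=2$, whereas $\la_2(0)=(1+\sqrt5)/2<2$. Thus the
inclusion $\sigma_2(H)\subset\wt J_2$ can fail without \eqref{rho}.

\begin{thebibliography}{BKKM19}

\bibitem[BCCM20]{BCCM}
G. Berkolaiko, Y. Canzani, G. Cox, J. L. Marzuola,
\emph{A local test for global extrema in the dispersion relation of a periodic
graph}, arXiv:2004.12931.

\bibitem[BKKM18]{BKKM}
G. Berkolaiko, J. B. Kennedy, P. Kurasov, D. Mugnolo,
\emph{Surgery principles for the spectral analysis of quantum graphs},
arXiv:1807.08183.

\bibitem[FLP17]{FLP18}
J. S. Fabila-Carrasco, F. Lled\'o, O. Post,
\emph{Spectral gaps and discrete magnetic Laplacians}, arXiv:1710.01157.

\bibitem[FLP22]{FLP22}
J. S. Fabila-Carrasco, F. Lled\'o, O. Post,
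\emph{Spectral preorder and perturbations of discrete weighted graphs},
Math. Ann. 382 (2022), 1775--1823; arXiv:2005.08080.

\bibitem[KS14]{KS14}
E. Korotyaev, N. Saburova,
\emph{Spectral band bracketing for Laplacians on periodic metric graphs},
arXiv:1406.7523.

\bibitem[KS15]{KS15}
E. Korotyaev, N. Saburova,
\emph{Spectral band localization for Schr\"odinger operators on discrete
periodic graphs}, Proc. Amer. Math. Soc. 143 (2015), 3951--3967.
Definitions and numbering are quoted from the preprint arXiv:1310.3461
(October 2013).

\bibitem[LP08]{LP08}
F. Lled\'o, O. Post,
\emph{Eigenvalue bracketing for discrete and metric graphs},
J. Math. Anal. Appl. 348 (2008), 806--833; arXiv:0804.1076.

\bibitem[RS78]{RS78}
M. Reed, B. Simon,
\emph{Methods of Modern Mathematical Physics. IV. Analysis of Operators},
Academic Press, New York, 1978.

\end{thebibliography}

\end{document}
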